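\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Defi}{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\Ho}{\mathrm H}
\newcommand{\BC}{\mathscr B}
\newcommand{\sBC}{s\mathscr B}
\newcommand{\Rq}{\mathcal R}
\newcommand{\Ca}{\mathcal C}
\newcommand{\lra}{\longrightarrow}
\newcommand{\llra}[1]{\stackrel{#1}{\lra}}

\begin{document}
\pagestyle{plain}

\title{Broken symmetries, link homology and the chains on $\U(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Kitchloo attached a filtered equivariant spectrum to a braid closure. He showed that its spectral sequence in Borel cohomology has integral triply-graded link homology as its second page, and that all pages from the second on are link invariants. We give a short proof of this theorem for arbitrary braids. The singular chains on $\U(2)$, as a bimodule over the homology of the maximal torus, have a model of rank two which is Koszul dual to the Soergel bimodule. This identifies the whole spectral sequence, over $\Z$, with that of the Koszul complex of the Rouquier complex. Invariance is then a calculation with polynomials, which we include.
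\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Given a link $L$ presented as the closure of a braid on $r$ strands, N. Kitchloo \cite{Ki1} builds a filtered $\U(r)$-spectrum of \emph{strict broken symmetries}. The main theorem of the sequel \cite{Ki2} describes the spectral sequence that this filtration produces in Borel equivariant cohomology. Our purpose is to give a short proof of that theorem which takes only the definitions from those two papers.

\medskip
\noindent
To fix ideas, let $w_I=\sigma_{i_1}\cdots\sigma_{i_k}$ be a positive braid word. Negative crossings are included from section \ref{setup} on. Write $T\subset\U(r)$ for the diagonal matrices, and $G_i$ for the block diagonal subgroup $\U(1)^{i-1}\times\U(2)\times\U(1)^{r-i-1}$.

\begin{Defi} (Strict broken symmetries of a positive word, \cite{Ki1})

\noindent
With the outer copy of $T$ acting by conjugation, put
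\[ \BC(w_I)=\U(r)\times_T(G_{i_1}\times_T\cdots\times_T G_{i_k}). \]
Replacing some of the factors by $T$ gives subspaces $\BC(w_J)$, one for each subword $J$, and these form a cube. Its iterated mapping cone is filtered by the number of deleted letters. The $2k$-fold desuspension of the cone is denoted $\sBC_\infty(L)$.
\end{Defi}

\begin{Thm} \textup{(\cite{Ki2}, introduction and theorem 2.8)}
In the spectral sequence
\[ E_1^{t,s}=\bigoplus_{|J|=k-t}\Ho^s_{\U(r)}(\BC(w_J))\ \Rightarrow\ \Ho_{\U(r)}^{s+t-2k}(\sBC_\infty(L)), \]
the complex $(E_1,d_1)$ is the Hochschild homology of the Rouquier complex of Soergel bimodules. Thus $E_2$ is unreduced integral triply-graded link homology, with value $\Z[x]\otimes\Lambda(y)$ on the unknot. Every page $E_q$ with $q\geq2$ is an invariant of $L$, and the limit depends only on the number of components of $L$.
\end{Thm}

\noindent
The statement for arbitrary braids, with the grading shifts made explicit, is theorem \ref{main}.

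\medskip
\noindent
The proof in \cite{Ki2} computes $E_1$ one vertex at a time. It uses Eilenberg--Moore and Serre spectral sequences, unstable Adams operations, and a freeness theorem for Hochschild homology \cite{GHMN} that rests on the Markov moves. The resulting isomorphisms are canonical over $\Q$ but involve choices over $\Z$; see also \cite[section 1.2]{Go}. Invariance is deduced from the invariance of the filtered spectrum, which is the main result of \cite{Ki1}, together with further calculations on Schubert and Bott--Samelson varieties.

\medskip
\noindent
We work instead with chains, one crossing at a time. Let $\Lambda=\Lambda(a_1,a_2)$ be the homology of the torus of $\U(2)$. The two Bruhat cells of $\U(2)$ suggest the dg bimodule
\[ N=\Lambda\oplus e\Lambda,\qquad de=a_1-a_2,\qquad a_1e=ea_2,\qquad a_2e=ea_1. \]
Because $\U(2)$ has dimension only four, a truncation shows that $N$ is a model for its integral singular chains. Transposing these formulas gives the multiplication table of the Soergel bimodule. It follows that the whole cube is modelled by the Koszul complex of the Rouquier complex, so that all pages become algebraic at once. No collapse or extension problem arises, and no spectra have to be compared under Markov moves.

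\medskip
\noindent
Several ingredients are due to others. B. Webster and G. Williamson \cite{WW} identified Hochschild homology of Soergel bimodules with equivariant cohomology over $\C$ by a formality argument, and theirs is the closest earlier approach. Claim \ref{torus} is a two-sided form of the singular Cartan model of M. Franz \cite{F} (see also \cite{GKM}). We obtain it from the cyclic bar construction, as in \cite{G,BF}. The Koszul complex with a variable on each edge of the diagram comes from \cite{KR,K}, and our algebraic spectral sequence is the unreduced integral form of Rasmussen's $E_k(-1)$ \cite{Ra}. The algebraic invariance arguments are versions of those in \cite{R,KR,Ra,We}, and over $\Z$ in \cite{EK,Ka}. We prove what we need of them, and claim no novelty there. The new step is the integral model of claim \ref{unitary} and its use to compare the two cubes.

\begin{Remark}
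We do not reprove the invariance of the filtered spectrum itself \cite{Ki1}, which the theorem does not assert. The twisted theories in the later sections of \cite{Ki2} are also not considered here.
\end{Remark}

\section{Strict broken symmetries and Soergel bimodules} \label{setup}

\noindent
Coefficients are integral, an unadorned $\otimes$ is over $\Z$, and $\Sigma^n$ raises degrees by $n$. Fix a word $w_I=\sigma_{i_1}^{\epsilon_1}\cdots\sigma_{i_k}^{\epsilon_k}$ on $r$ strands with $l_+$ positive and $l_-$ negative letters, and put $l=l_--2l_+$. Let $L$ be its closure, and $c$ the number of components of $L$. We write $\tau_i$ both for the transposition $(i,i+1)$ and for its permutation matrix. Let $\zeta_i$ be the root space of $G_i$, a complex line with an action of $T$.

\begin{defn} \label{cube} (The cube and its spectral sequence, \cite{Ki1} definitions 2.4--2.10)

\noindent
The $j$-th letter determines a map $H_j^1\to H_j^0$ of spectra with commuting left and right $T$-actions. With $i=i_j$, it is
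\[ T_+\lra {G_i}_+\quad\mbox{if }\epsilon_j=1,\qquad\qquad S^{-\zeta_i}\wedge{G_i}_+\lra T_+\quad\mbox{if }\epsilon_j=-1. \]
The first map is the inclusion and the second is the Pontrjagin--Thom map. Only the left copy of $T$ acts on $S^{-\zeta_i}$. A vertex $\nu\in\{0,1\}^k$ selects the subword $J$ of those letters for which $H_j^{\nu_j}$ is not $T_+$, and
\[ \BC(w_J)=\U(r)_+\wedge_T(H_1^{\nu_1}\wedge_T\cdots\wedge_T H_k^{\nu_k}), \]
with the outer $T$ acting by conjugation. For the empty word we use a single factor $T_+$.

\smallskip
\noindent
Let $\sBC_\infty(w_I)$ be the iterated mapping cone of this cube, and put $\sBC_\infty(L)=\Sigma^l\sBC_\infty(w_I)$. Let $F_t\subset\sBC_\infty(w_I)$ be the part built from the vertices with $|\nu|=\sum_j\nu_j\leq t$. Since $F_t/F_{t-1}$ is the wedge of the $\Sigma^t\BC(w_J)$ with $|\nu|=t$, this finite filtration gives a spectral sequence
\begin{equation} \label{ss}
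E_1^{t,s}=\bigoplus_{|\nu|=t}\Ho^s_{\U(r)}(\BC(w_J))\ \Rightarrow\ \Ho^{s+t+l}_{\U(r)}(\sBC_\infty(L)),
\end{equation}
in which $d_1$ is the alternating sum of the edge maps.
\end{defn}

\noindent
Let $R=\Z[x_1,\ldots,x_r]$ with $\deg x_m=2$. On an $R$-bimodule, $x_m$ denotes the left action and $x_m'$ the right action of the $m$-th variable.

\begin{defn} \label{rouquier} (Soergel bimodules and Rouquier complexes)

\noindent
Let $B_i=R\otimes_{R^{\tau_i}}R$. As a left module it is free on $1$ and $\delta=x_i'-x_i$. Since $x_i'+x_{i+1}'=x_i+x_{i+1}$ and $(x_i'-x_i)(x_i'-x_{i+1})=0$, the right action is
\begin{equation} \label{table}
x_m'\cdot1=x_m+\kappa_m\delta,\qquad x_m'\cdot\delta=x_{\tau_i(m)}\,\delta,
\end{equation}
where $\kappa_i=1$, $\kappa_{i+1}=-1$, and the other $\kappa_m$ vanish. Define complexes in degrees $t=0,1$ by
\[ \Rq(\sigma_i)=[\,B_i\llra{\mu}R\,],\qquad \Rq(\sigma_i^{-1})=[\,R\llra{\eta}\Sigma^{-2}B_i\,], \]
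where $\mu(1)=1$ and $\eta(1)=x_{i+1}'-x_i$. The Rouquier complex $\Rq(w_I)$ is the tensor product over $R$ of the complexes of the letters. Its summand $B_J$ at the vertex $\nu$ is the product of the $B_i$ over the letters of $J$, shifted by $\Sigma^{-2}$ for each negative one.
\end{defn}

\begin{defn} \label{koszul} (The Koszul complex and triply-graded homology)

\noindent
For a bimodule $M$, let $K(M)=M\otimes\Lambda(y_1,\ldots,y_r)$, with $\deg y_m=1$ and differential $\sum_m(x_m'-x_m)\,\partial/\partial y_m$. Its homology is the Hochschild homology of $M$. We write $s$ for the degree, and $h$ for the number of $y$'s, which is the Hochschild degree.

\smallskip
\noindent
Filtering the double complex $K(\Rq(w_I))$ by $t$ gives a spectral sequence. Its $E_1$-term is the termwise Hochschild homology of $\Rq(w_I)$. Its $E_2$-term is, by definition, the unreduced integral triply-graded homology of $L$. This is the construction of \cite{K,Ka} over the ring $R$, in the conventions of \cite{Ki2} and \cite[section 1.1]{Go}.
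\end{defn}

\begin{thm} \label{main}
Let $w_I$ be any braid word.
\begin{enumerate}[(a)]
\item From $E_1$ on, and including the limit, the spectral sequence \eqref{ss} is isomorphic to that of $K(\Rq(w_I))$. In particular $\Ho^\ast_{\U(r)}(\BC(w_J))$ is the Hochschild homology of $B_J$, compatibly with the edge maps, and $E_2$ is the triply-graded homology of $L$.
\item The pages $E_q$ for $q\geq2$, with their differentials and the three gradings
\[ t-\tfrac12(k+r-c),\qquad s+t+l,\qquad h-\tfrac12(l_+-l_-+r-c), \]
depend up to isomorphism only on the oriented link $L$. For the unknot they are all $\Z[x]\otimes\Lambda(y)$, with $\deg x=2$ and $\deg y=1$.
\item As a graded group, $\Ho^\ast_{\U(r)}(\sBC_\infty(L))\cong(\Z[x]\otimes\Lambda(y))^{\otimes c}$.
\end{enumerate}
\end{thm}

\noindent
In \cite{Ki1,Ki2} the filtration index is shifted by a different constant, and \cite{Ki1} asserts invariance up to an overall shift of bidegree. The normalization in (b) removes this ambiguity.

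\medskip
\noindent
We will use a cyclically symmetric form of $K$ twice. For bimodules $M_1,\ldots,M_k$, let $x_{j,m}$ and $x'_{j,m}$ act on the $j$-th factor, with $j$ read modulo $k$. Let $K(M_1,\ldots,M_k)$ be the complex
\begin{equation} \label{cyclic}
M_1\otimes\cdots\otimes M_k\otimes\Lambda(y_{j,m}),\qquad \sum_{j,m}(x'_{j,m}-x_{j+1,m})\,\frac{\partial}{\partial y_{j,m}}.
\end{equation}

\begin{claim} \label{contract}
If the $M_j$ are free as left $R$-modules, the projection
\[ K(M_1,\ldots,M_k)\lra K(M_1\otimes_R\cdots\otimes_RM_k) \]
that kills $y_{j,m}$ for $j<k$ is a natural quasi-isomorphism.
\end{claim}

\begin{proof}
Filter by the number of factors $y_{k,m}$. The Koszul complex on the other generators computes the derived tensor product of the $M_j$ over $R$. By freeness this is the ordinary tensor product.
\end{proof}

\section{A chain model for broken symmetries} \label{chains}

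\noindent
For a pointed space $X$, let $C(X)$ be its reduced normalized singular chain complex. All our spaces are finite complexes or Borel constructions on them. Recall that the shuffle product $C(X)\otimes C(Y)\to C(X\wedge Y)$ is a natural, associative and graded commutative quasi-isomorphism.

\medskip
\noindent
Let $S=(S^1)^n$, and let $a_m\in C_1(S_+)$ be the standard loop in the $m$-th circle. These elements anticommute. Moreover $a_m^2=0$, because the two shuffles give the same simplex with opposite signs. So the exterior algebra $\Lambda=\Lambda(a_1,\ldots,a_n)$ is a dg subalgebra of $C(S_+)$, and the inclusion is a quasi-isomorphism. If $X$ has commuting left and right $S$-actions, then $C(X)$ is a dg $\Lambda$-bimodule.

\begin{defn} (The Cartan complex of a bimodule)

\noindent
On a dg $\Lambda$-bimodule $M$, put $a_m^L(b)=a_mb$ and $a_m^R(b)=(-1)^{|b|}ba_m$. The operators $d$, $a^L_m$, $a_m^R$ anticommute and square to zero. Writing $\ast$ for the graded dual and for transposes, define
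\[ \Ca(M)=\Z[x_1,\ldots,x_n]\otimes M^\ast\quad\mbox{with differential}\quad d^\ast+\sum_mx_m\,(a_m^L-a_m^R)^\ast. \]
\end{defn}

\noindent
All the dg bimodules below are bounded below and free over $\Z$. Quasi-isomorphisms between such bimodules are preserved by $\otimes$ and by duality. They are also preserved by $\Ca$, as one sees by filtering by polynomial degree.

\begin{claim} \label{torus}
Let $S$ act on $X$ by conjugation. The reduced cochains of $X\wedge_SES_+$ are connected to $\Ca(C(X))$ by quasi-isomorphisms that are natural in the two-sided $S$-space $X$.
\end{claim}

\begin{proof}
First let $n=1$. The cyclic bar construction is the simplicial space $[q]\mapsto X\wedge(S^q)_+$, where $S^q$ here means the $q$-fold product. Its inner faces multiply adjacent coordinates, and its outer faces send $(p,\theta_1,\ldots,\theta_q)$ to $(p\theta_1,\theta_2,\ldots,\theta_q)$ and $(\theta_qp,\theta_1,\ldots,\theta_{q-1})$. Replacing $p$ by $\theta_1\cdots\theta_qp$ turns it into the ordinary bar construction for the conjugation action. So its realization is $X\wedge_SES_+$.

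\smallskip
\noindent
The chains of a realization are naturally quasi-isomorphic to the total complex of the levelwise chains. The shuffle maps $C(X)\otimes\Lambda^{\otimes q}\to C(X\wedge(S^q)_+)$ are quasi-isomorphisms and commute with faces and degeneracies. After normalizing in the simplicial direction we are left with
\[ \bigoplus_{q\geq0}C(X)\otimes a^{\otimes q}, \]
where $a^{\otimes q}$ has total degree $2q$. The inner faces vanish because $a^2=0$. The two outer faces together send $b\otimes a^{\otimes q}$ to $(ba-(-1)^{|b|}ab)\otimes a^{\otimes(q-1)}$. After changing the sign of some of the generators $a^{\otimes q}$, the total differential is therefore
\[ b\otimes a^{\otimes q}\longmapsto db\otimes a^{\otimes q}+(a^L-a^R)b\otimes a^{\otimes(q-1)}. \]
The dual complex is $\Ca(C(X))$, with $x^q$ dual to $a^{\otimes q}$.

\smallskip
\noindent
For general $n$, use one simplicial direction for each circle. The same calculation applies in each direction. The generators $a_m^{\otimes q}$ have even total degree, so no further signs appear.
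\end{proof}

\noindent
Now take $S=T$, so that $\Lambda=\Lambda(a_1,\ldots,a_r)$. Define a dg bimodule
\[ N_i=\Lambda\oplus e\Lambda,\qquad |e|=2,\qquad de=a_i-a_{i+1},\qquad a_me=e\,a_{\tau_i(m)}. \]

\begin{claim} \label{unitary}
There is a dg bimodule $P_i\supset\Lambda$, with $P_i/\Lambda$ free over $\Z$, and there are quasi-isomorphisms of dg bimodules
\[ C({G_i}_+)\longleftarrow P_i\lra N_i \]
that restrict to the standard inclusions on $\Lambda$.
\end{claim}

\begin{proof}
The group $G_i$ is a product of $\U(2)$ and circles. By the shuffle product it suffices to treat $G=\U(2)$, with $r=2$. Write $C=C(G_+)$ and $\tau=\tau_1$. For $z$ in the closed unit disc $D$, put
\[ g(z)=\begin{pmatrix}z&-\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&\bar z\end{pmatrix}. \]
The map $(z,\theta)\mapsto g(z)\theta$ is a relative homeomorphism $(D,\partial D)\times T\to(G,T)$. Hence $\Ho_\ast(C/\Lambda)=\Ho_\ast(G,T)$ is a free right $\Lambda$-module on the class $[D]$. On $\partial D$ the map $g$ is the loop $\mathrm{diag}(z,\bar z)$. We may therefore represent $[D]$ by a chain $e\in C_2$ with $de=a_1-a_2$.

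\smallskip
\noindent
For $\theta=\mathrm{diag}(\theta_1,\theta_2)$, multiplying matrices gives
\[ \theta\,g(z)=g(\theta_1\bar\theta_2z)\,\mathrm{diag}(\theta_2,\theta_1). \]
Rotations of $D$ preserve its orientation, so $a_m[D]=[D]a_{\tau(m)}$. The chains $a_me-ea_{\tau(m)}$ are cycles in $C$, by the formula for $de$, and we have just seen that they vanish in $\Ho_3(G,T)$. Since $\Ho_3(T)=0$, they are boundaries:
\begin{equation} \label{relation}
a_me-ea_{\tau(m)}\in dC_4.
\end{equation}

\noindent
We now discard these boundaries. The cycles in $C_4$ have a complement $V$, because $dC_4$ is free. Define $W\subset C$ to be zero in degrees below $3$, and put
\[ W_3=dC_4,\qquad W_4=dC_5\oplus V,\qquad W_n=C_n\quad(n\geq5). \]
This subcomplex is acyclic, since $G$ has no homology above degree four. It is a sub-bimodule, since multiplication by $a_m$ on either side carries $dC_4$ into $dC_5$.

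\smallskip
\noindent
Put $P=\Lambda+e\Lambda+W$. By \eqref{relation} it is a dg sub-bimodule of $C$. For degree reasons $\Lambda\cap W=0$. In $C/\Lambda$, the elements of $e\Lambda$ are cycles that map isomorphically onto the homology, while $W$ is acyclic. Hence the sum defining $P$ is direct, and $P/\Lambda\to C/\Lambda$ is a quasi-isomorphism. Then so is $P\to C$. Finally $P/W=N_1$ by \eqref{relation}, and $P\to P/W$ is a quasi-isomorphism.
\end{proof}

\noindent
For a bimodule $M$ over $\Lambda$ or over $R$, let $M^\tau$ denote $M$ with its right action twisted by $\tau_i$.

\begin{claim} \label{duality}
Let $M$ be $\Lambda$, $N_i$, $N_i^\tau$ or $(N_i/\Lambda)^\tau$, and let $B$ be $R$, $B_i$, $B_i$ or $\Sigma^2R$ respectively. There are isomorphisms of graded left $R$-modules $R\otimes M^\ast\cong B\otimes\Lambda(y_1,\ldots,y_r)$ under which
\[ (a_m^R)^\ast=\frac{\partial}{\partial y_m},\qquad d^\ast+\sum_mx_m(a_m^L)^\ast=\sum_mx_m'\frac{\partial}{\partial y_m}. \]
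The duals of $\Lambda\to N_i$ and $N_i^\tau\to(N_i/\Lambda)^\tau$ become $\mu\otimes1$ and $\eta\otimes1$.
\end{claim}

\begin{proof}
Identify $\Lambda^\ast$ with $\Lambda(y_1,\ldots,y_r)$ so that left multiplication by $a_m$ has transpose $\partial/\partial y_m$. Let $1,\delta$ be dual to $1,e$. This identifies $R\otimes N_i^\ast$ with $B_i\otimes\Lambda(y_1,\ldots,y_r)$. For $\lambda\in\Lambda$ we have $a_m^R(\lambda)=a_m\lambda$ and $a_m^R(e\lambda)=e\,a_m\lambda$, which gives the first formula. The operator $d+\sum_mx_ma_m^L$ on $R\otimes N_i$ acts by
\[ \lambda\longmapsto\sum_mx_m\,a_m\lambda,\qquad e\lambda\longmapsto\sum_m(\kappa_m+x_{\tau_i(m)}e)\,a_m\lambda. \]
In its transpose, the coefficient of $\partial/\partial y_m$ sends $1$ to $x_m+\kappa_m\delta$ and $\delta$ to $x_{\tau_i(m)}\delta$. By \eqref{table} this coefficient is $x_m'$, which gives the second formula.

\smallskip
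\noindent
Under this identification the sequence $\Lambda\to N_i\to N_i/\Lambda$ is dual to $R\delta\to B_i\llra{\mu}R$. Twisting $M$ by $\tau_i$ replaces $B$ by $B^\tau$, once $y_i$ and $y_{i+1}$ are interchanged. Lastly, $f\otimes g\mapsto f\otimes\tau_i(g)$ is an isomorphism $B_i^\tau\to B_i$, and it sends $\delta$ to $x_{i+1}'-x_i=\eta(1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
We first replace the spectra by spaces. The open set $G_i\smallsetminus T\tau_i$ is an invariant tubular neighborhood of $T$. Its one-point compactification $Q_i\cong S^{\zeta_i}\wedge T_+$ is obtained from $G_i$ by collapsing $T\tau_i$. So the map attached to a negative letter is equivalent to $S^{-\zeta_i}$ smashed with the collapse ${G_i}_+\to Q_i$. Let $Z_j^1\to Z_j^0$ be this collapse when $\epsilon_j=-1$, and the inclusion $T_+\to{G_i}_+$ when $\epsilon_j=1$. Put
\[ Z^\nu=Z_1^{\nu_1}\wedge\cdots\wedge Z_k^{\nu_k}. \]
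Give $Z^\nu$ a two-sided action of $T^k$, in which the $j$-th copy of $T$ acts on the left of $Z_j$ and on the right of $Z_{j-1}$, with $j$ read modulo $k$.

\smallskip
\noindent
Under conjugation, the last $k-1$ copies of $T$ act freely away from the base point, and dividing by them forms the products $\wedge_T$ of definition \ref{cube}. Hence the Borel construction of $\BC(w_J)$ is, naturally in $\nu$, the $T^k$-Borel construction of $S^{-\zeta}\wedge Z^\nu$. Here $\zeta$ is the sum of the lines $\zeta_{i_j}$ over all negative letters of $I$. It is a complex representation of $T^k$ and does not depend on $\nu$. The Thom isomorphism for $\zeta$ is natural and commutes with connecting maps. So \eqref{ss} is the spectral sequence of the cube of spaces $Z^\nu\wedge_{T^k}ET^k_+$, with degrees lowered by $2l_-$. It is therefore computed by the cube of their reduced cochain complexes, totalized and filtered by $|\nu|$. A quasi-isomorphism of cubes changes neither the pages from $E_1$ on nor the limit.

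\smallskip
\noindent
Next we replace each crossing by its small model. Let $M_j^1\to M_j^0$ be $\Lambda\to N_i$ when $\epsilon_j=1$, and $N_i^\tau\to(N_i/\Lambda)^\tau$ when $\epsilon_j=-1$. This arrow is connected to $C(Z_j^1)\to C(Z_j^0)$ by quasi-isomorphisms of arrows of dg bimodules. For a positive letter this is claim \ref{unitary}. For a negative letter, right multiplication by $\tau_i$ carries the pair $(G_i,T)$ to $(G_i,T\tau_i)$ and twists the right action by $\tau_i$. So claim \ref{unitary} applies again, through the arrow $P_i^\tau\to(P_i/\Lambda)^\tau$.

\smallskip
\noindent
Now apply claim \ref{torus} to $S=T^k$. With the shuffle product, it connects the cube of cochain complexes by quasi-isomorphisms to the cube
\[ \Ca(M_1^{\nu_1}\otimes\cdots\otimes M_k^{\nu_k})=\bigotimes_j\big(R\otimes(M_j^{\nu_j})^\ast\big). \]
Let $d_j$, $a^L_{j,m}$, $a^R_{j,m}$ act on the $j$-th factor, with the usual sign rule. The differential is
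\[ \sum_j\Big(d_j^\ast+\sum_mx_{j,m}(a^L_{j,m})^\ast\Big)-\sum_{j,m}x_{j+1,m}(a^R_{j,m})^\ast. \]
By claim \ref{duality}, this is the differential \eqref{cyclic}, and the edge maps are induced by $\mu$ and $\eta$. Distributing the Thom shift as one $\Sigma^{-2}$ for each negative letter, we have obtained the double complex
\[ K\big(\Rq(\sigma_{i_1}^{\epsilon_1}),\ldots,\Rq(\sigma_{i_k}^{\epsilon_k})\big). \]
By claim \ref{contract}, it maps to $K(\Rq(w_I))$ by a quasi-isomorphism at each vertex.
\end{proof}

\begin{remark}
Although theorem \ref{main} does not need it, the isomorphisms in (a) are $\Ho_T^\ast$-linear, as in \cite[theorem 2.5]{Ki2}. All the algebraic steps and the Thom isomorphism are linear over the $x_{1,m}$. So one only has to see that $x$ acts in claim \ref{torus} as a generator of $\Ho^2(BS^1)$. Replace $S^1$ by its simplicial subgroup of affine simplices with all vertices at $1$, which is the nerve of $\Z$ and contains $a$. The winding number is then a cocycle of bidegree $(1,1)$ on the bar construction, and it represents a generator. Its Alexander--Whitney cap product with the image of $b\otimes a^{\otimes q}$ selects the shuffles whose last step is along the last $a$. Up to sign, these add up to the image of $b\otimes a^{\otimes(q-1)}$. Dually, this is multiplication by $x$.
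\end{remark}

\section{Markov moves and the limiting term} \label{markov}

\noindent
From now on we work with the double complex $K(\Rq(w))$ of a word $w$. Call a map of double complexes an \emph{$E_2$-equivalence} if it induces an isomorphism on $E_2$. It then induces isomorphisms on all later pages, and these commute with the differentials. For instance, $K$ takes a homotopy equivalence of complexes of bimodules to an $E_2$-equivalence. We will apply this to the braid relations, which are verified in the Appendix. The remaining calculation is the second Markov move.

\begin{claim} \label{stab}
Let $w$ be a word on $r$ strands, and regard $w\sigma_r^{\pm1}$ as a word on $r+1$ strands. There is an $E_2$-equivalence $K(\Rq(w))\to K(\Rq(w\sigma_r^{\pm1}))$. It shifts $(t,s,h)$ by $(1,1,1)$ for $\sigma_r$, and by $(1,-2,0)$ for $\sigma_r^{-1}$.
\end{claim}

\begin{proof}
Write $z$ and $z'$ for the left and right actions of the new variable. Let $M$ be a term of $\Rq(w)$, with its actions $x_m,x_m'$ for $m\leq r$. On $r+1$ strands it becomes $M[z]$, and
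\[ M[z]\otimes_{R[z]}B_r=M[z,z']\big/\big((z'-z)(z'-x_r')\big), \]
where the $r$-th variable now acts on the right by $x_r'+z-z'$. Put $u=z'-z$, $v=z'-x_r'$, and $A=\Z[u,v]/(uv)$. Naturally in $M$, we then have
\[ M[z]\otimes_{R[z]}B_r=M\otimes A,\qquad M[z]=M\otimes A/u. \]
The map $\mu$ is reduction modulo $u$, and $\eta$ is multiplication by $v$.

\smallskip
\noindent
The last two Koszul operators are $x_r'-x_r-u$ and $u$. Replacing $y_r$ by $y_r+y_{r+1}$ changes the first of them to $x_r'-x_r$. Therefore
\[ K(\Rq(w\sigma_r^{\pm1}))\cong K(\Rq(w))\otimes Y^\pm, \]
where $Y^+$ and $Y^-$ are the Koszul complexes of $u$, on one generator $y$, applied to $[A\to A/u]$ and $[A/u\llra{v}\Sigma^{-2}A]$. The kernel of $u$ on $A$ is $v\Z[v]$ and its cokernel is $\Z[v]$. Omitting the shift, we find
\begin{align*}
E_1(Y^+)&=\big[\,\Z[v]\oplus v\Z[v]\,y\lra\Z[v]\oplus\Z[v]\,y\,\big],\\
E_1(Y^-)&=\big[\,\Z[v]\oplus\Z[v]\,y\llra{v}\Z[v]\oplus v\Z[v]\,y\,\big].
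\end{align*}
Both maps are split injective with cokernel $\Z$. The cokernel is generated by $\gamma^+=y$ in the first case and by $\gamma^-=1$ in the second. The elements $\gamma^\pm\in Y^\pm$ are cycles for both differentials, and have the stated degrees.

\smallskip
\noindent
Consider the map $b\mapsto b\otimes\gamma^\pm$. Since $Y^\pm$ and $E_1(Y^\pm)$ are free over $\Z$, the K\"unneth theorem identifies its effect on $E_1$ with the identity tensored with $\Z\gamma^\pm\to E_1(Y^\pm)$. The latter is a homotopy equivalence, so our map is an isomorphism on $E_2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(b)]
By Markov's theorem \cite[theorem 2.3]{B}, two words have isotopic oriented closures exactly when they are connected by the following moves: the braid relations, insertion of $\sigma_i\sigma_i^{-1}$ or $\sigma_i^{-1}\sigma_i$, cyclic rotation, and stabilization $w\mapsto w\sigma_r^{\pm1}$.

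\smallskip
\noindent
The first two kinds of move are covered by claim \ref{braid}, and the last by claim \ref{stab}. Rotation is covered by claim \ref{contract}, because \eqref{cyclic} is cyclically symmetric. The braid relations and rotation shift no degrees and leave $k,r,l_\pm$ unchanged. The other moves have the following effect:
\[
\begin{array}{l|c|c}
&\mbox{change in }(k,r,l_+,l_-)&\mbox{shift of }(t,s,h)\\ \hline
\mbox{inserting an inverse pair}&(2,0,1,1)&(1,0,0)\\
w\mapsto w\sigma_r&(1,1,1,0)&(1,1,1)\\
w\mapsto w\sigma_r^{-1}&(1,1,0,1)&(1,-2,0)
\end{array}
\]
Each row preserves the three gradings in the statement. For the unknot take $r=1$ and $k=0$. The double complex is then $\Z[x]\otimes\Lambda(y)$ with zero differentials.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(c)]
We take homology in the $t$-direction first. For a permutation $\pi$, let $R_\pi$ be $R$ with $x_m'=x_{\pi(m)}$. The only homology of $\Rq(\sigma_i)$ is $R\delta=\Sigma^2R_{\tau_i}$, at $t=0$. The only homology of $\Rq(\sigma_i^{-1})$ is $\Sigma^{-2}R_{\tau_i}$, at $t=1$. These bimodules, and the terms of the complexes, are free on either side. So the only homology of $\Rq(w_I)$ is a copy of $R_\pi$, where $\pi$ is the permutation of the braid, and its generator has $s+t=2l_+-l_-=-l$.

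\smallskip
\noindent
By (a), it follows that $\Ho^\ast_{\U(r)}(\sBC_\infty(L))$ is the Koszul homology of the elements $x_{\pi(m)}-x_m$ of $R$. A cycle of $\pi$ of length $n$ contributes $n$ of these elements, whose sum is zero. Any $n-1$ of them form a regular sequence that identifies the variables of the cycle. So each of the $c$ cycles contributes a tensor factor $\Z[x]\otimes\Lambda(y)$.
\end{proof}

\section{Appendix: Calculations with Rouquier complexes} \label{appendix}

\noindent
Here we check Rouquier's braid relations \cite{R} over $\Z$. Juxtaposition denotes $\otimes_R$. We use Gaussian elimination: if a component $\phi:X\to Y$ of a differential is an isomorphism, then the summands $X$ and $Y$ can be deleted without changing the homotopy type. The only other change is that, for the remaining summands $X'$ and $Y'$ in those two degrees, the composite $X'\to Y\llra{\phi^{-1}}X\to Y'$ is subtracted from the component $X'\to Y'$.

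\begin{claim} \label{braid}
There are homotopy equivalences of complexes of graded bimodules
\begin{enumerate}[(i)]
\item $\Rq(\sigma_i\sigma_j)\simeq\Rq(\sigma_j\sigma_i)$ for $|i-j|\geq2$,
\item $\Rq(\sigma_i\sigma_i^{-1})\simeq R\simeq\Rq(\sigma_i^{-1}\sigma_i)$, with $R$ placed at $t=1$,
\item $\Rq(\sigma_i\sigma_{i+1}\sigma_i)\simeq\Rq(\sigma_{i+1}\sigma_i\sigma_{i+1})$.
\end{enumerate}
\end{claim}

\begin{proof}
In (i) the two factors involve disjoint sets of variables, and the complexes are isomorphic.

\medskip
\noindent
For (ii), let $z_m$ denote the middle variables of $B_iB_i=R\otimes_{R^{\tau_i}}R\otimes_{R^{\tau_i}}R$. Since $R$ is free over $R^{\tau_i}$ on $1$ and either of $x_i,x_{i+1}$, we have decompositions of bimodules
\begin{equation} \label{square}
B_iB_i=B_i\oplus B_iz_i=B_i\oplus B_iz_{i+1}.
\end{equation}
The complex $\Rq(\sigma_i\sigma_i^{-1})$ is $B_i\to\Sigma^{-2}B_iB_i\oplus R\to\Sigma^{-2}B_i$. The first map sends $1$ to $\pm(x_{i+1}'-z_i)$ in $B_iB_i$, so its component into $B_iz_i$ is an isomorphism. The second map restricts to an isomorphism on the other summand $B_i$ of $B_iB_i$. Eliminating both pairs leaves $R$. Exchanging left and right reverses tensor products and preserves $\mu$ and $\eta$, since $x_{i+1}'-x_i=x_{i+1}-x_i'$ in $B_i$. This gives the other equivalence.

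\medskip
\noindent
For (iii) we take $i=1$ to simplify notation. Put $B_{121}=R\otimes_{R'}R$, where $R'\subset R$ consists of the polynomials symmetric in $x_1,x_2,x_3$. This is a free left module of rank $6$. The terms of $\Rq(\sigma_1\sigma_2\sigma_1)$ are rings, and its edge maps are ring maps up to sign.

\smallskip
\noindent
Name the four sets of variables in $B_1B_2B_1$, from left to right, $x$, $z$, $z'$, $x'$. The linear relations express all the $z_m$ and $z_m'$ in terms of $x$, $x'$ and $z_2$, and we have $(z_2-x_1)(z_2-x_2)=0$. So $B_1B_2B_1$ is generated as a bimodule by $1$ and $u=x_3'-z_2$. Because $z_3=x_3$ and $z_3'=x_3'$, the relation $(z_3'-z_2)(z_3'-z_3)=0$ of the middle factor reads
\[ u\,(x_3'-x_3)=0. \]
Now $R^{\tau_1}$ is generated by $R'$ and $x_3$. Hence $u$ generates a quotient of $B_1$, while $1$ generates a quotient of $B_{121}$. The resulting surjection is between free left modules of rank $8$, so
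\[ B_1B_2B_1=B_{121}\oplus B_1u. \]
By \eqref{square} we also have $B_1B_1=B_1\oplus B_1u$, and the edge map $B_1B_2B_1\to B_1B_1$ sends $u$ to $\pm u$. The other six terms of the cube are generated as bimodules by $1$. For $B_1B_2$ and $B_2B_1$ this again follows from the linear relations.

\smallskip
\noindent
The sub-bimodules generated by the units therefore form a subcomplex
\[ B_{121}\lra B_1B_2\oplus B_1\oplus B_2B_1\lra B_1\oplus B_2\oplus B_1\lra R. \]
It is termwise a direct summand, and the quotient $B_1u\llra{\cong}B_1u$ is contractible. So it is homotopy equivalent to the whole complex. Eliminating the component from the middle $B_1$ at $t=1$ to the last $B_1$ at $t=2$ leaves
\begin{equation} \label{hexagon}
B_{121}\lra B_1B_2\oplus B_2B_1\lra B_1\oplus B_2\lra R,
\end{equation}
in which each of the eight components sends $1$ to $\pm1$.

\smallskip
\noindent
Any two complexes of this form are isomorphic. Indeed, by changing the signs of the summands we can make the two components leaving $B_{121}$, the two leaving $B_1B_2$, and $B_1\to R$ all positive. Then $d^2=0$ forces the other three to be negative. Exchanging $x_1$ and $x_3$ shows that $\Rq(\sigma_2\sigma_1\sigma_2)$ also reduces to a complex of the form \eqref{hexagon}. This proves (iii).
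\end{proof}

\begin{thebibliography}{GHMN}

\bibitem[B]{B} J. S. Birman, \emph{Braids, Links, and Mapping Class Groups}, Annals of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem[BF]{BF} D. Burghelea, Z. Fiedorowicz, \emph{Cyclic homology and algebraic K-theory of spaces II}, Topology 25, 1986.

\bibitem[EK]{EK} B. Elias, D. Krasner, \emph{Rouquier complexes are functorial over braid cobordisms}, Homology Homotopy Appl. 12, 109--146, 2010.

\bibitem[F]{F} M. Franz, \emph{Koszul duality and equivariant cohomology for tori}, Int. Math. Res. Not., 2003. arXiv:math/0301083.

\bibitem[G]{G} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24, 187--215, 1985.

\bibitem[GHMN]{GHMN} E. Gorsky, M. Hogancamp, A. Mellit, K. Nakagane, \emph{Serre duality for Khovanov--Rozansky homology}, arXiv:1902.08281.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131, 25--83, 1998.

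\bibitem[Go]{Go} T. Mej\'ia-G\'omez, \emph{Khovanov--Rozansky homologies, Bott--Samelson spaces and twisted cohomology}, arXiv:2409.02940.

\bibitem[K]{K} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18, 869--885, 2007.

\bibitem[Ka]{Ka} D. Krasner, \emph{Integral HOMFLY-PT and $sl(n)$-link homology}, arXiv:0910.1790.

\bibitem[Ki1]{Ki1} N. Kitchloo, \emph{Symmetry breaking and link homologies I}, arXiv:1910.07443.

\bibitem[Ki2]{Ki2} N. Kitchloo, \emph{Symmetry breaking and link homologies II}, arXiv:1910.07444.

\bibitem[KR]{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. 12, 1387--1425, 2008.

\bibitem[R]{R} R. Rouquier, \emph{Categorification of $sl_2$ and braid groups}, Contemp. Math. 406, 137--167, 2006.

\bibitem[Ra]{Ra} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19, 3031--3104, 2015.

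\bibitem[We]{We} B. Webster, \emph{Khovanov--Rozansky homology via a canopolis formalism}, arXiv:math/0610650.

\bibitem[WW]{WW} B. Webster, G. Williamson, \emph{A geometric model for Hochschild homology of Soergel bimodules}, Geom. Topol. 12, 1243--1263, 2008.

\end{thebibliography}

\end{document}
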